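\documentclass[12pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\dif}{\mathrm{d}}
\newcommand{\bH}{\beta_H}
\newcommand{\vt}{\vartheta}
\newcommand{\eps}{\varepsilon}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\Nb}{\overline{N}}
\newcommand{\bb}{\overline{\beta}}
\newcommand{\re}{\mathrm{Re}\,}

\begin{document}

\begin{center}
{\Large\bf The onset of negative specific heat in a closed string gas}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We compute the entropy, the temperature and the average number of strings of
a gas of free closed strings, bosonic or type II, uniformly from the Hagedorn
energy $E_H$ to energies larger than any power of the volume $V$. We use the
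exact spectrum and quantum statistics, and we bound all the errors. Without
winding modes the specific heat changes sign exactly once, at an excess
energy of order $\sqrt{V\ln V}$ that we determine. By then the temperature
has overshot the Hagedorn one, and the number of strings has overshot its
Hagedorn value $N_H$ by an amount of order $\sqrt{V\ln V}$. That number later
falls to $N_H+1$. We prove that the same transition occurs, with different
exponents, in a finite torus with all its winding modes, provided that the
total winding vanishes.
\end{abstract}

\section{Introduction and foundations}

What a gas of free closed strings does far above the Hagedorn energy $E_H$
\cite{hage} is much better understood than the way it gets there. For a gas
without winding modes, Cobas, Osorio and Su\'arez \cite{cos} argued that the
average number of strings tends to a constant $N_H$, and they traced the
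negative specific heat to logarithmic, nonextensive terms in the entropy.
Their computation joins a classical massless gas to a single fat string at a
matching point chosen by hand. It therefore cannot tell where the negative
specific heat begins, or how much of the result depends on the matching.

The fat string goes back to Frautschi and Carlitz \cite{fc}. Deo, Jain and
Tan \cite{djt} obtained the high energy density of states from the
singularities in the complex temperature plane. With $d$ open dimensions it
carries the factor $V(E-E_H)^{-1-d/2}$. Together with Narayan they showed
that a large torus at fixed energy density behaves differently: long strings
wind, and their number is logarithmic in the size \cite{djnt}. Compactness is
then usually credited with making the specific heat positive
\cite{bv,reviews}, although it is negative again at asymptotically high
energies if the total winding and momentum are fixed \cite{djt,bassett}.
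These results describe asymptotic regimes, and the passage between regimes is
left aside in recent work too \cite{frey}.

In probability theory, the competition between a Gaussian fluctuation and one
large summand, with its scale $\sqrt{V\ln V}$, is classical \cite{nagaev}. It
is known in a sharp local form \cite{bby}, and it underlies the finite size
theory of condensation \cite{cond}. We borrow this picture, and our contour
deformations are in the spirit of \cite{djt,eju}. Those probabilistic theorems
do not answer our question, however. The specific heat requires derivatives
of the density of states, and in a box the spectrum of each string depends on
the volume while the conservation of winding couples the strings.

What we give here is the whole crossover, derived from the exact spectrum. To
our knowledge the following results are new: the uniqueness and location
\eqref{zstar} of the change of sign of the specific heat, the maximum
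temperature \eqref{tmax}, the scaling form \eqref{fermi}, and the overshoot
\eqref{nmax} of the number of strings. We obtain all of them both for the gas
of \cite{cos} and for a finite box of zero total winding. The known high
energy laws are recovered as limits, with their amplitudes and error terms.

To begin with, we set $\alpha'=1$ and take a square torus of volume
$V=(2\pi R)^d$. The level degeneracies are generated by
$F(\tau)=\sum_k a_k\e^{2\pi ik\tau}$, with
\be
\begin{array}{llll}
\text{bosonic string:}& d=25,& \bH=4\pi,& F=\eta^{-24},\\[2pt]
\text{type II string:}& d=9,& \bH=2\sqrt2\,\pi,& F=\theta_2^4/\eta^{12}.
\end{array}
\ee
A string with momentum and winding numbers $n,w\in\mathbb{Z}^d$ and levels
$k,\tilde k$ has $a_ka_{\tilde k}$ states of energy $\omega$, where
\be
\omega^2=n^2/R^2+w^2R^2+2(k+\tilde k),\qquad k-\tilde k+n\cdot w=0 .
\ee
As in \cite{cos}, the bosonic tachyon ($w=0$, $k=\tilde k=-1$) is removed. We
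also remove the finitely many states of zero energy.

For $\vt\in[-\frac12,\frac12]^d$ let
$Z_1(\beta,\vt)=\sum\e^{-\beta\omega+2\pi i\vt\cdot w}$, summed over single
string states. At zero chemical potential the partition function of the gas
is $\Theta$, and the same trace with the number of strings inserted is
$\cN\Theta$, where
\be
\ln\Theta(\beta,\vt)=\sum_{r\geq1}\frac{g_r}{r}Z_1(r\beta,r\vt),\qquad
\cN(\beta,\vt)=\sum_{r\geq1}g_rZ_1(r\beta,r\vt).
\label{theta}
\ee
Here $g_r=1$ for the bosonic string. In the type II case half of the states
are fermions, so $g_r$ is one for odd $r$ and zero for even $r$. Three gases
will be treated together.
\begin{itemize}
\item The \emph{unwound} gas is the system of \cite{cos}. Only $w=0$ is kept
and the sum over $n$ is replaced by an integral.
\item The \emph{unrestricted} gas contains all the states of the torus. It
corresponds to $\vt=0$.
\item The \emph{neutral} gas contains the multistring states of the torus
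whose total winding vanishes, as the Gauss law of the two-form field demands
in a compact space. Its traces are $\int\Theta\,\dif^d\vt$ and
$\int\cN\Theta\,\dif^d\vt$.
\end{itemize}

Since the spectrum in a box is discrete, an energy resolution is needed. We
fix any $\Delta>0$ and sum over the multistring states $i$, of energy $E_i$
and with $N_i$ strings:
\be
\Lambda(E)=\sum_iW(E-E_i),\quad
\Nb(E)=\frac{\sum_iN_iW(E-E_i)}{\Lambda(E)},\quad
W(y)=\frac{\e^{\bH y-y^2/2\Delta^2}}{\sqrt{2\pi}\,\Delta}.
\label{window}
\ee
The Gaussian window $W$ is centered and normalized so as to leave
$\e^{\bH E}$ unchanged. Thermodynamics follows from $S=\ln\Lambda$,
$\bb=1/T=\partial_ES$ and $C_V=-\bb^{\,2}/\partial_E^2S$.

Throughout, $R$ is large and $c,C$ are positive constants independent of $R$
and $E$. The symbols $O$ and $o$ refer to $R\to\infty$, uniformly in the
range
\be
0\leq x\equiv E-E_H\leq \e^{\sqrt R},
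\label{range}
\ee
with $E_H$ defined in \eqref{constants}. In this range $\e^{-cR}$ is smaller
than any fixed power of $1/V$ and $1/E$.

In section two we isolate the Hagedorn singularity uniformly in the radius.
Section three converts it into a density of states. The specific heat is
studied in section four and the number of strings in section five. We end
with a comparison of the three gases and with the limits of our treatment.

\section{The stringy blackbody in a box}

We write $\beta=\bH+s$ and work in a small fixed disc $|s|\leq\delta$. The
natural variable is
\be
m=\frac{R^2(\beta^2-\bH^2)}{4\pi^2}=E_W\,s\Big(1+\frac{s}{2\bH}\Big),\qquad
E_W\equiv\frac{\bH R^2}{2\pi^2},
\label{m}
\ee
where $E_W$ is the energy at which a long string begins to wind. That the
singularity comes from a thermal scalar, exposed by a modular transformation,
is well known \cite{scalar}. What we need in addition is control of the
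remainder.

Let us call a term \emph{regular} if it is $V$ times a function of $s$ alone,
analytic in the disc. Let us call it \emph{negligible} if it is analytic in
the disc and $O(\e^{-cR})$ there, uniformly in $\vt$. Negligible terms will be
recognized by means of the inequality $y+R^2/y\geq2R$.

Let $\widehat Z_1$ be $Z_1$ without the massless states ($w=0$,
$k=\tilde k=0$). For real $s>0$,
\be
\widehat Z_1=\frac{\beta}{2\pi}\int_0^\infty\frac{\dif\tau_2}{\tau_2^{3/2}}\,
\e^{-\beta^2/4\pi\tau_2}\sum\e^{-\pi\tau_2\omega^2+2\pi i\vt\cdot w}.
\ee
Consider first $\tau_2>1$. The states with $w\neq0$ contribute at most
$CR^d\e^{-\pi(R^2-4)\tau_2}$ to the sum, which gives a negligible term. After
Poisson resummation in $n$, those with $w=0$ contribute
\be
\sum_{k\geq1}a_k^2\,\e^{-4\pi k\tau_2}\;\frac{R^d}{\tau_2^{d/2}}
\sum_{l\in\mathbb{Z}^d}\e^{-\pi R^2l^2/\tau_2}.
\ee
The term $l=0$ is regular and the rest is negligible.

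For $\tau_2\leq1$ we add and subtract the omitted states, those with $w=0$
and $k=\tilde k\leq0$. By the same resummation they give a regular term plus
a negligible one. Imposing level matching by an integral over
$|\tau_1|\leq\frac12$ and resumming in $n$, we are left with
\be
\frac{\beta R^d}{2\pi}\int_{\tau_2\leq1}\frac{\dif^2\tau}{\tau_2^2}\,
\e^{-\beta^2/4\pi\tau_2}M(\tau)\sum_{l,w}
\e^{2\pi i\vt\cdot w-\pi R^2|l+w\tau|^2/\tau_2},\qquad
M=\frac{|F|^2}{\tau_2^{(d-1)/2}}.
\label{strip}
\ee
The function $M$ is modular invariant, up to a permutation of
$\theta_2,\theta_3,\theta_4$ in the type II case. Hence
$M\leq C\e^{\bH^2Y/4\pi}$, where $Y$ is the largest value of
$\tau_2/|j\tau+j'|^2$ over coprime integers $j,j'$. We put $\tau'=-1/\tau$ and
split the domain into the disc $\tau_2'>1$, which touches the real axis at
the origin, and its complement.

In the complement, $\tau_2/|j\tau+j'|^2$ is at most one if $|j|\leq1$ and at
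most $1/(4\tau_2)$ otherwise. So
$|\e^{-\beta^2/4\pi\tau_2}|\,M\leq C\e^{-c/\tau_2}$ for $|s|\leq\delta$, and
the term $l=w=0$ is regular. Since
$|l+w\tau|^2\geq\tau_2^2(l^2+w^2)/2$, the other terms of the lattice sum add
up to at most $C\tau_2^{-d}\e^{-cR^2\tau_2}$. Their contribution is
negligible.

In the disc we integrate over $\tau_1'\in\mathbb{R}$ and $\tau_2'>1$, using
\be
\frac1{\tau_2}=\tau_2'+\frac{\tau_1'^{\,2}}{\tau_2'},\quad
\frac{|l+w\tau|^2}{\tau_2}=\frac{|l\tau'-w|^2}{\tau_2'},\quad
M=\frac{\e^{\bH^2\tau_2'/4\pi}}{\tau_2'^{\,(d-1)/2}}
\big[1+O(\e^{-\pi\tau_2'})\big].
\ee
For small $\delta$ we have
$|\e^{-\beta^2/4\pi\tau_2}|\,M\leq C\exp(\tau_2'-c\tau_1'^{\,2}/\tau_2')$.
The terms with $l\neq0$ add up to at most
$C\tau_2'^{\,d/2}\e^{-\pi R^2\tau_2'}$, so they are negligible. For $l=0$,
the correction $O(\e^{-\pi\tau_2'})$ gives a regular term if $w=0$ and a
negligible one otherwise. In what remains, the integral over $\tau_1'$ is
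Gaussian and equals $2\pi\sqrt{\tau_2'}/\beta$. With $\tau_2'=R^2y$ the
result is
\be
\sum_w\e^{2\pi i\vt\cdot w}\int_{R^{-2}}^\infty\frac{\dif y}{y^{1+d/2}}\,
\e^{-\pi my-\pi w^2/y}.
\ee
For $w\neq0$, lowering the limit to zero adds a negligible term. For $w=0$ we
use that, $d$ being odd,
\be
\int_{y_0}^\infty\frac{\e^{-\pi my}\,\dif y}{y^{1+d/2}}=L_0(m)
-y_0^{-d/2}\sum_{j\geq0}\frac{(-\pi my_0)^j}{j!\,(j-d/2)},\qquad
L_0(m)\equiv\Gamma(-\tfrac d2)(\pi m)^{d/2}.
\label{gamma}
\ee
The last term is regular when $y_0=R^{-2}$. Altogether $\widehat Z_1$ is the
sum of a regular term, a negligible term and
\be
L(m,\vt)=L_0(m)+\sum_{w\neq0}\e^{2\pi i\vt\cdot w}\int_0^\infty
\frac{\dif y}{y^{1+d/2}}\,\e^{-\pi my-\pi w^2/y}.
\label{L}
\ee
The unwound gas keeps only $l=w=0$ in every step. For it $\widehat Z_1$ is
exactly the same regular term plus $L_0$.

To continue $L$ in $m$ we use \eqref{gamma} with $y_0=1$ and resum in $w$ the
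part $y>1$. In terms of the exponential integral,
\be
L(m,\vt)=\sum_{p\in\mathbb{Z}^d}\mathrm{E}_1\big(\pi[m+(p+\vt)^2]\big)
+\text{an entire function of $m$ and $\vt$}.
\ee
Thus $L$ is analytic off the negative $m$ axis, and our decomposition extends
to the half disc $\re s>0$. Because $\mathrm{E}_1(y)+\ln y$ is entire,
\be
L(m,\vt)=-\ln(m+\vt^2)+K(m,\vt),
\label{K}
\ee
with $K$ analytic for small $m$ and for $\vt$ in a neighborhood of the cube.
We put $\kappa=\e^{K(0,0)}$, a positive number that depends only on $d$.

The other terms in \eqref{theta} are easier. Those with $r\geq2$ and $w\neq0$
have $\omega\geq R/2$. They add up to at most
$C\e^{-cR}\widehat Z_1(\bH+\delta/2,0)=O(V\e^{-cR})$, which is negligible.
The massless terms, and those with $r\geq2$ and $w=0$, are analytic in the
disc and independent of $\vt$. Divided by $V$, they are Riemann sums that
converge uniformly to the corresponding integrals of the unwound gas. We
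conclude that in the half disc
\be
\ln\Theta=\Psi(s)+L(m,\vt)+O(\e^{-cR}),\qquad
\cN=\Phi(s)+L(m,\vt)+O(\e^{-cR}),
\label{split}
\ee
where $\Psi$ and $\Phi$ are analytic and $O(V)$ in the whole disc. For the
unwound gas $L$ is replaced by $L_0$, there is no error term, and $\Psi$ and
$\Phi$ are exactly proportional to $V$. On the torus, $\Psi/V$ and $\Phi/V$
tend to their unwound values.

We can now define
\be
E_H=-\Psi'(0),\qquad \sigma^2=\Psi''(0)+\Delta^2,\qquad N_H=\Phi(0),\qquad
\chi=-\Phi'(0).
\label{constants}
\ee
Since $L_0$ and its first two derivatives vanish at $m=0$, for the unwound gas
$E_H$ and $N_H$ are the canonical mean energy and number at $T_H=1/\bH$,
$\Psi''(0)$ is the energy variance, and $\chi$ is the covariance of number
and energy. By \eqref{theta} these are sums of positive terms. In the three
gases, then, each quantity in \eqref{constants} is asymptotic to a positive
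multiple of $V$.

The gases differ in their singular factor. To count strings we give it an
exponent $\lambda$ close to one, a use of the fugacity also found in
\cite{cos2}. Let $D_\lambda(m)$ be $\e^{\lambda L_0}$, $\e^{\lambda L(m,0)}$
or $\int\e^{\lambda L}\dif^d\vt$ for the unwound, unrestricted or neutral gas.
In each case
\be
D_\lambda(m)=P_\lambda(m)+m^{b_\lambda-1}Q_\lambda(m),\qquad
Q_\lambda(0)=\Gamma(1-b_\lambda)\,A_\lambda ,
\label{D}
\ee
where $P_\lambda$ and $Q_\lambda$ do not depend on $R$ and are analytic near
$m=0$, $\lambda=1$. The constants are
\be
\begin{array}{l|ccc}
& b_\lambda & A_\lambda & P_1(0)\\ \hline
\text{unwound}& 1+d/2 & \lambda\,\pi^{d/2} & 1\\
\text{unrestricted}& 1-\lambda & \kappa^\lambda/\Gamma(\lambda) & 0\\
\text{neutral}& 1+d/2-\lambda & \pi^{d/2}\kappa^\lambda/\Gamma(\lambda)
& \int\e^{L(0,\vt)}\dif^d\vt
\end{array}
\label{table}
\ee
The first line follows from
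$\e^{\lambda L_0}=\cosh\lambda L_0+\sinh\lambda L_0$. The second follows from
\eqref{K}, with $P_\lambda\equiv0$.

For the third line fix a small $v_1>0$. The region $\vt^2>v_1$ gives an
analytic function of $m$. The average of $\e^{\lambda K}$ over the sphere
$\vt^2=v$ is a power series in $v$. Its $j$th coefficient is analytic in
$m,\lambda$ and bounded by $C(2v_1)^{-j}$. The measure is
$\pi^{d/2}v^{d/2-1}\dif v/\Gamma(d/2)$, so for $\nu=d/2+j$ we need
\be
\int_0^{v_1}\frac{v^{\nu-1}\dif v}{(m+v)^\lambda}
=\frac{\Gamma(\nu)\Gamma(\lambda-\nu)}{\Gamma(\lambda)}\,m^{\nu-\lambda}
+\sum_{i\geq0}\binom{-\lambda}{i}
\frac{m^i\,v_1^{\nu-\lambda-i}}{\nu-\lambda-i}.
\ee
This identity follows for $0<\nu<\lambda$ by subtracting $\int_{v_1}^\infty$
from $\int_0^\infty$, and in general by continuation. Our $\nu$ is half an odd
integer. For $|\lambda-1|\leq\frac14$ the denominators therefore stay away
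from zero, and the product of gamma functions grows at most as a power of
$j$. The sums over $i$ and $j$ converge for $|m|<v_1/2$, which proves
\eqref{D}. The term $j=0$ gives $A_\lambda$.

From now on $b=b_1$, $A=A_1$ and $P=P_1(0)$. A dot will denote
$\partial_\lambda$ at $\lambda=1$.

\section{A microcanonical description of the threshold}

The density \eqref{window} is given exactly by
\be
\Lambda(E)=\frac1{2\pi i}\int_{\re s=s_0}\dif s\;
\e^{(\bH+s)E+\Delta^2s^2/2}\,\Theta(\bH+s),\qquad s_0>0,
\label{laplace}
\ee
with an integral over $\vt$ understood for the neutral gas. Inserting $\cN$
gives $\Nb\Lambda$. We introduce
\be
z=\frac x\sigma,\qquad \zeta=\sigma s,\qquad \eps=\frac{E_W}{\sigma},\qquad
\cP(z)=\sigma\,\e^{-\Psi(0)-\bH E}\Lambda(E).
\ee
The parameter $\eps$ is of order $V^{2/d-1/2}$, so
$V^{-1/2}\leq\eps\leq CV^{-5/18}$. Each derivative of $\cP$ inserts a factor
$\zeta$ in the integral. After differentiating we choose $s_0=1/(\sigma+x)$,
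that is, $\re\zeta=\zeta_0\equiv1/(1+z)$.

We first show that only $|\mathrm{Im}\,\zeta|\leq\zeta_1\equiv V^{1/10}$
matters. Let $\beta_0=\bH+s_0$. All the coefficients in \eqref{theta} are
nonnegative. Keeping the phases of only the massless terms with $r=1$ and
$|n|\leq R$, we get
\be
|\Theta(\beta_0+it,\vt)|\leq\Theta(\beta_0,0)\,
\exp\Big(-c\sum_{|n|\leq R}\big[1-\cos(t|n|/R)\big]\Big).
\ee
For $|t|\leq1$ the sum is at least $cVt^2$. For $1\leq|t|\leq\sqrt R$ it
differs by $O(V|t|/R)$ from $R^d\int_{|p|\leq1}(1-\cos t|p|)\,\dif^dp$. This
integral is positive, continuous in $t$ and has a positive limit, so the sum
is at least $cV$. For $|t|>\sqrt R$ the window supplies the factor
$\e^{-\Delta^2t^2/2}$.

The remaining factors are harmless. We have $s_0E+\Psi(s_0)=\Psi(0)+O(1)$ and
$|\cN|\leq\cN(\beta_0,0)$. The singular terms, by \eqref{K}, cost at most a
power of $1/s_0\leq2\e^{\sqrt R}$. As $\zeta_1^2\geq R$, the region
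$|\mathrm{Im}\,\zeta|>\zeta_1$ contributes $O(\e^{-cR})$ to $\cP$, to its
first three derivatives and to $\Nb\cP$.

On the segment that is left, $m=O(\eps\zeta_1)=o(1)$, so \eqref{split} and
\eqref{D} apply. By \eqref{m} we have $|m+\vt^2|\geq cR^2s_0$ there, and the
errors in \eqref{split} again contribute $O(\e^{-cR})$. Up to such terms,
\be
\cP^{(j)}=I[\zeta^jUD_1],\quad \Nb\cP=I[U(\Phi D_1+\dot D)],\quad
I[f]\equiv\int_{\zeta_0-i\zeta_1}^{\zeta_0+i\zeta_1}
\frac{\dif\zeta}{2\pi i}\,\e^{z\zeta+\zeta^2/2}f(\zeta).
\label{I}
\ee
Here $U$ is the exponential of the Taylor remainder of $\Psi$ beyond second
order. For $|\zeta|\leq2\zeta_1$ it is analytic and
$U=1+O(V^{-1/2}|\zeta|^3)$.

Two estimates will be enough. Let $f$ be analytic for $|\zeta|\leq2\zeta_1$
with $|f|\leq C(1+|\zeta|)^q$, and let $\phi(z)=\e^{-z^2/2}/\sqrt{2\pi}$.
First, move the segment to $\re\zeta=-\min(z,\ln V)$. The horizontal pieces
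are $O(\e^{-cR})$, and so
\be
I[f]=O\big((1+z)^q\,\e^{-\frac z2\min(z,\ln V)}+\e^{-cR}\big),\qquad
I[\zeta^j]=\phi^{(j)}(z)+O(\e^{-cR}).
\label{est1}
\ee

Second, in the presence of a power $\zeta^\nu$, bend the segment onto the
rays $\zeta=\zeta_0+\rho\,\e^{\pm2\pi i/3}$. The horizontal pieces are again
$O(\e^{-cR})$. On the rays, $|\zeta|$ lies between $(\zeta_0+\rho)/2$ and
$\zeta_0+\rho$, and
\be
|\e^{z\zeta+\zeta^2/2}|\leq C\e^{-z\rho/2-\rho^2/4},\qquad
|\e^{\zeta^2/2}-1|\leq C|\zeta|^2 .
\ee
Rescaling $\rho$ by $1+z$ and using Hankel's formula for $1/\Gamma$, we find
\be
I[\zeta^\nu f]=O\big((1+z)^{-1-\nu}\big),\qquad
I[\zeta^\nu]=z^{-1-\nu}\Big[\frac1{\Gamma(-\nu)}+O(z^{-2})\Big]\quad(z\geq1).
\label{est2}
\ee
The same bounds allow for a further factor $\ln(\eps\zeta)$. It multiplies
the errors by $\ln[(1+z)/\eps]$, and it acts on the main term as
$\ln\eps+\partial_\nu$.

Now \eqref{m} and \eqref{D} give
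\be
UD_1=P+\eps f_1+(\eps\zeta)^{b-1}\big[\Gamma(1-b)A+\eps\zeta f_2\big],
\label{UD}
\ee
where $f_1$ and $f_2$ are as above with $q=3$. For the unwound and the neutral
gas we have $P>0$ and $b>2$. We put
\be
h=\frac{A\,\eps^{b-1}}{P},\qquad
\xi=\frac1{z^2}+\frac\eps z=\frac{\sigma^2}{x^2}+\frac{E_W}{x}.
\ee
Applying \eqref{est1} and \eqref{est2} to \eqref{UD}, we obtain for $z\geq1$
and $j=0,1,2,3$
\be
\frac{\cP^{(j)}(z)}{P}=\phi^{(j)}(z)+O\big(\eps z^{j+3}\phi(z)\big)
+h\,\frac{\dif^jz^{-b}}{\dif z^j}\,\big[1+O(\xi)\big].
\label{main}
\ee
For $z\geq\ln V$ the error in \eqref{est1} is smaller than any power of $1/V$
and $1/z$, and it has been absorbed in the last term. For $0\leq z\leq1$ we
simply have $\cP^{(j)}/P=\phi^{(j)}+O(\eps)$. Formula \eqref{main} is the
basis of the next two sections. It exhibits a Gaussian in competition with a
power tail, whose weight $h$ is of the order of a negative power of $V$.

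For the unrestricted gas $b=0$ and the only singularity is a simple pole.
Writing $G(z)=\int_{-\infty}^z\phi$, we get from \eqref{est1}
\be
\frac\eps\kappa\,\cP^{(j)}(z)=G^{(j)}(z)
+O\big(\eps(1+z)^{j+3}\e^{-\frac z2\min(z,\ln V)}+\e^{-cR}\big).
\label{erf}
\ee

When $x\geq\sigma\ln V$ only the tail survives. In all three gases,
\be
S=\Psi(0)+\bH E+\ln\big(AE_W^{\,b-1}\big)-b\ln(E-E_H)+O(\xi).
\label{entropy}
\ee
For the unwound gas $\Psi(0)$ is proportional to $V$ and
$AE_W^{\,b-1}=V(\bH/8\pi^3)^{d/2}$. The nonextensive logarithms of the
bosonic gas are therefore $\ln V-\frac{27}2\ln(E-E_H)$. This agrees with the
known high energy form and shows that the term $\frac{27}4\ln V$ of
\cite{cos} is an effect of the matching.

\section{The sign of the specific heat}

The specific heat has the sign opposite to that of $\cP\cP''-\cP'^{\,2}$. Let
us first dispose of the unrestricted gas. For $0\leq z\leq\ln V$, \eqref{erf}
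gives
\be
\sigma(\bb-\bH)=\frac\phi G\,[1+o(1)],\qquad
\sigma^2\partial_E^2S=-\frac{\phi\,(zG+\phi)}{G^2}\,[1+o(1)],
\ee
so $T<T_H$ and $C_V>0$. For larger $z$ both left hand sides are smaller than
any power of $1/V$. This is the expected limiting behavior \cite{djnt,reviews}.

We turn to the unwound and neutral gases. The ratio of the tail to the
Gaussian is
\be
u(z)=h\,z^{-b}/\phi(z).
\ee
For $1\leq z\leq\ln V$ we have $\xi=O(z^{-2})$, and $\eps$ times any power of
$z$ is $o(1)$. Substituting \eqref{main},
\be
\frac{\cP\cP''-\cP'^{\,2}}{P^2\phi^2}
=-1+o(1)+u\big[z^2+O(1)\big]+\frac{b\,u^2}{z^2}\big[1+O(z^{-2})\big].
\label{wronsk}
\ee
On bounded intervals $u\to0$, so this expression tends to $-1$. The same is
true for $0\leq z\leq1$. For $z\geq\ln V$ the tail dominates \eqref{main} and
\be
\bb=\bH-\frac bx\,[1+O(\xi)],\qquad
\partial_E^2S=\frac b{x^2}\,[1+O(\xi)]>0 .
\label{tail}
\ee
There is thus at least one zero, and all the zeros lie below $\ln V$ and tend
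to infinity with $V$.

For large $z$ both terms in \eqref{wronsk} that contain $u$ are positive. At a
zero $uz^2$ must then be bounded, which makes the last term $o(1)$. Hence
\be
uz^2=1+o(1).
\label{zero}
\ee
The derivative of $\cP\cP''-\cP'^{\,2}$ at any such point is given by
\eqref{main} as
\be
\frac{\cP\cP'''-\cP'\cP''}{P^2\phi^2}
=2z+o(1)-u\big[z^3+O(z)\big]+O(u^2z^{-3})=z\,[1+o(1)]>0 .
\ee
Every zero is crossed upwards, so there is only one. We have proved that
\emph{for all sufficiently large $R$, the specific heat of the unwound gas and
that of the neutral gas change sign exactly once in the range \eqref{range}.
They are positive below an energy $E_*=E_H+\sigma z_*$ and negative above it.}

Taking logarithms in \eqref{zero} and iterating once, we find
\be
z_*^2=2\ln\frac1h+(b-2)\ln\Big(2\ln\frac1h\Big)-\ln2\pi+o(1).
\label{zstar}
\ee
Since $2\ln(1/h)=(b-1)(1-4/d)\ln V+O(1)$, the leading behavior is
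\be
\frac{(E_*-E_H)^2}{\sigma^2\ln V}\longrightarrow
\begin{cases}
(d-4)/2 & \text{unwound gas},\\
(d-2)(d-4)/(2d) & \text{neutral gas}.
\end{cases}
\label{onset}
\ee
These limits are $21/2$ and $483/50$ for the bosonic string, and $5/2$ and
$35/18$ for the type II string.

The temperature follows from \eqref{main} with $j=0,1$. For
$z\leq(\ln V)^{1/4}$ we have $u=o(1)$, and for larger $z$ we have $\xi=o(1)$.
Therefore, uniformly for $z\geq1$,
\be
\sigma(\bH-\bb)=\frac{z+bu/z}{1+u}\,[1+o(1)].
\label{caloric}
\ee
The gas keeps heating up beyond $T_H$ until $E_*$, where $u$ is still small
by \eqref{zero}. There it reaches its maximum temperature,
\be
T_{\max}-T_H=T_H^2\,\frac{z_*}{\sigma}\,[1+o(1)],
\label{tmax}
\ee
an overheating of order $\sqrt{\ln V/V}$.

The cooling that follows is abrupt. Let $z_c$ be the large solution of
$u(z_c)=1$, so that $z_c/z_*\to1$. Putting $z=z_c+y/z_c$ with $y$ bounded
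gives $u\to\e^y$. From \eqref{caloric} and \eqref{wronsk},
\be
\frac{T-T_H}{T_{\max}-T_H}\longrightarrow\frac1{1+\e^y},\qquad
C_V=-\frac{4\bH^2\sigma^2}{z_c^2}\cosh^2\frac y2\;[1+o(1)].
\label{fermi}
\ee
The overheating is lost within an energy interval of order $\sqrt{V/\ln V}$.
The profile is the same for both gases and both string theories.

\section{The average number of strings}

We go back to \eqref{I} and expand $\Phi=N_H-\chi\zeta/\sigma+\zeta^2f_3$.
The function $f_3$ is analytic and bounded, because $\Phi''=O(\sigma^2)$.
Using $\cP'/\cP=\sigma(\bb-\bH)$, we get
\be
\Nb=N_H+\chi(\bH-\bb)+\frac{I[\zeta^2f_3UD_1]+I[U\dot D]+O(\e^{-cR})}{\cP}.
\label{nbar}
\ee
By \eqref{D}, $\dot D=\dot P+m^{b-1}(\dot Q+\dot b\,Q_1\ln m)$.

The analytic parts of the two integrands are covered by \eqref{est1} with
$q=2$. They are absent for the unrestricted gas. By \eqref{est2}, the singular
part of the first integral is $O(\eps^{b-1}(1+z)^{-b-2})$. For $z\geq1$, that
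of the second is
\be
\partial_\lambda\big[A_\lambda\,\eps^{b_\lambda-1}z^{-b_\lambda}\big]_{\lambda=1}
\,[1+O(\xi)]=A\,\eps^{b-1}z^{-b}\,J(x)\,[1+O(\xi)],
\ee
and for $z\leq1$ it is $O(\eps^{b-1}\ln V)$. With $\gamma$ denoting Euler's
constant, \eqref{table} gives
\be
J(x)=\begin{cases}
1 & \text{unwound gas},\\
\ln(\kappa\,\e^\gamma x/E_W) & \text{unrestricted and neutral gases}.
\end{cases}
\label{J}
\ee

After division by $\cP$ the singular parts are $O(\ln E)$. The analytic parts
are bounded for $z\leq1$, are $O(z^2/(1+u))$ for $1\leq z\leq\ln V$, and are
$O(\xi)$ beyond. Now $z^2/(1+u)\leq z_c^2=O(\ln V)$, because $z^2/u$ decreases
for $z\geq z_c$. So, in the three gases and in the whole range \eqref{range},
\be
\Nb(E)=N_H+\chi\,\big[\bH-\bb(E)\big]+O(\ln E).
\label{thermometer}
\ee
The number of strings follows the temperature. In the unwound and neutral
gases, \eqref{tmax} then gives
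\be
\max_E\Nb-N_H=\frac{\chi\,z_*}{\sigma}\,[1+o(1)],
\label{nmax}
\ee
which is of order $\sqrt{V\ln V}$. To this accuracy the maximum is reached at
$E_*$, and the excess strings disappear with the profile $1/(1+\e^y)$ of
\eqref{fermi}.

For $x\geq\sigma\ln V$ the same estimates, together with \eqref{tail} or
\eqref{erf}, give the sharper result
\be
\Nb(E)=N_H+\Big[\frac{b\,\chi}{E-E_H}+J(E-E_H)\Big]\,[1+O(\xi)].
\label{nhigh}
\ee
At any fixed energy density above the Hagedorn one, $\xi=O(R^2/V)$. Formula
\eqref{nhigh} then determines $\Nb$, a number of order $V$, with an absolute
error that tends to zero. For the unwound gas with $E\gg E_H$ it gives
$N_H+1$, the extra unit being the fat string. On the torus it gives the
logarithm of \cite{djnt} together with its additive constant, and it shows
that neutrality changes neither of them.

We can now compare with the expression obtained in \cite{cos},
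\be
\frac{\bH}{50}\Big[E+E_H-\sqrt{(E-E_H)^2-1350\,E_H/\bH}\,\Big]
=N_H+\frac{27}{2}\,\frac{E_H}{E-E_H}+\dots,
\ee
in which $E_H$ and $N_H$ are those of a classical massless gas. Classical
counting has $\chi=E_H$, so the first correction agrees with \eqref{nhigh}.
Near the threshold the two results differ. The expression above is not real
for small $x$, and it decreases from $x$ of order $\sqrt V$ onwards. The true
excess, by \eqref{caloric} and \eqref{thermometer}, keeps growing as
$\chi x/\sigma^2$ until $x$ is of order $\sqrt{V\ln V}$.

\section{Comments}

It was argued in \cite{cos} that the unwound gas can be reached from a
sufficiently large box. The standard objection \cite{djnt,reviews} is that a
string of energy of order $V$ winds around any box with $d>2$. Our formulas
show that the answer near the threshold depends on the Gauss law. Since
$E_W\ll\sigma$, windings already matter within the thermal fluctuations at
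$E_H$, and the unrestricted gas shows no overheating. The neutral gas, on the
contrary, follows the same overheated branch $\bH-\bb\simeq x/\sigma^2$ as
the unwound one. By \eqref{onset} it leaves that branch earlier, at an excess
energy smaller by the asymptotic factor $\sqrt{1-2/d}$. The rise and fall of
the temperature described in \cite{cos} is therefore also a property of a
finite system with all its winding modes. The saturation of the number of
strings is not, as \eqref{J} shows.

The relation between negative specific heat and nonextensivity also becomes
more precise. At high energy it is the coefficient $b$ of $-\ln(E-E_H)$ in
\eqref{entropy} that fixes the specific heat, through
$C_V\simeq-\bH^2x^2/b$. The nonextensive volume term $\ln(AE_W^{\,b-1})$ has a
different role. It enters the weight $h$, and so it helps to fix the energy
at which the negative specific heat begins. For the neutral gas $b=d/2$ is
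half of the coefficient quoted in \cite{bassett}, where the total momentum is
fixed as well.

Our statements concern free strings at large $R$, and we have not estimated
how large $R$ must be. They cover the range \eqref{range}, which includes
every fixed energy density above the Hagedorn one, but not the limit
$E\to\infty$ at fixed $R$. As in \cite{cos}, the total momentum has been left
free and gravitational back reaction has been ignored. The heterotic string
has not been treated. Finally, the smallness of $\eps$ rests on having more
than four large dimensions, so a box with only three of them calls for a
separate analysis.

\begin{thebibliography}{99}

\bibitem{hage} R. Hagedorn, Nuovo Cim. Suppl. {\bf 3} (1965) 147.

\bibitem{cos} M. A. Cobas, M. A. R. Osorio and M. Su\'arez,
\emph{Thermodynamic nonextensivity in a closed string gas}, hep-th/0406043.

\bibitem{fc} S. Frautschi, Phys. Rev. D {\bf 3} (1971) 2821;
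R. D. Carlitz, Phys. Rev. D {\bf 5} (1972) 3231.

\bibitem{djt} N. Deo, S. Jain and C.-I Tan, Phys. Lett. B {\bf 220} (1989)
125; Phys. Rev. D {\bf 40} (1989) 2626.

\bibitem{djnt} N. Deo, S. Jain, O. Narayan and C.-I Tan, Phys. Rev. D
{\bf 45} (1992) 3641.

\bibitem{bv} R. Brandenberger and C. Vafa, Nucl. Phys. B {\bf 316} (1989) 391.

\bibitem{reviews} S. A. Abel, J. L. F. Barb\'on, I. I. Kogan and
E. Rabinovici, \emph{String thermodynamics in D-brane backgrounds},
hep-th/9902058; J. L. F. Barb\'on and E. Rabinovici, \emph{Touring the
Hagedorn ridge}, hep-th/0407236.

\bibitem{bassett} B. A. Bassett, M. Borunda, M. Serone and S. Tsujikawa,
\emph{Aspects of string-gas cosmology at finite temperature}, hep-th/0301180.

\bibitem{frey} A. R. Frey, R. Mahanta, A. Maharana, F. Muia, F. Quevedo and
G. Villa, \emph{String thermodynamics in and out of equilibrium: Boltzmann
equations and random walks}, arXiv:2310.11494.

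\bibitem{nagaev} S. V. Nagaev, Ann. Probab. {\bf 7} (1979) 745.

\bibitem{bby} Q. Berger, M. Birkner and L. Yuan, \emph{Collective vs.\
individual behaviour for sums of i.i.d.\ random variables: appearance of the
one-big-jump phenomenon}, arXiv:2303.12505.

\bibitem{cond} M. R. Evans, S. N. Majumdar and R. K. P. Zia, J. Stat. Phys.
{\bf 123} (2006) 357; I. Armend\'ariz, S. Grosskinsky and M. Loulakis,
Stoch. Proc. Appl. {\bf 123} (2013) 3466.

\bibitem{eju} N. M. Ercolani, S. Jansen and D. Ueltschi, \emph{Singularity
analysis for heavy-tailed random variables}, arXiv:1509.05199.

\bibitem{scalar} B. Sathiapalan, Phys. Rev. D {\bf 35} (1987) 3277;
Ya. I. Kogan, JETP Lett. {\bf 45} (1987) 709; K. H. O'Brien and C.-I Tan,
Phys. Rev. D {\bf 36} (1987) 1184; J. J. Atick and E. Witten, Nucl. Phys. B
{\bf 310} (1988) 291.

\bibitem{cos2} M. A. Cobas, M. A. R. Osorio and M. Su\'arez, \emph{On the
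stability of the primordial closed string gas}, hep-th/0507088.

\end{thebibliography}

\end{document}
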